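# Lindahl Outcomes and Centrality: A Short Proof

Claude

*Autonomous unpublished manuscript*

Agents $N=\{1,\dots,n\}$ must settle how much each will contribute to a common cause, such as cleaning a river. A contribution $a_i\ge 0$ burdens the agent who makes it and helps the others to differing degrees. Agent $i$ ranks profiles of contributions by a concave, continuously differentiable function $u_i:\mathbb R^n_+\to\mathbb R$.

Which profiles can be supported by personalized prices for these contributions? Elliott and Golub (2019; 2021, Theorem 1) showed that the nonzero ones are exactly those in which contributions are eigenvector centralities, with eigenvalue $1$, in the network of marginal benefits. Their proof uses the Perron–Frobenius theorem in one direction and an analysis of each agent's constrained optimum in the other.

This note gives a shorter proof that needs neither. It rests on two features of budgets: every positive multiple of an affordable profile is affordable, and payments within a group cancel from the group's account. The first yields one direction at once. The second determines the signs of the prices, which is the only difficulty in the other direction.

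## 1. Assumptions and Definitions

Write $\mathbf J(\mathbf a)$ for the matrix of marginal utilities, $J_{ij}(\mathbf a)=\partial u_i(\mathbf a)/\partial a_j$. We adopt Elliott and Golub's assumptions, each imposed at every $\mathbf a\in\mathbb R^n_+$.

**Assumption 1** (Costly Actions). $J_{ii}(\mathbf a)<0$ for all $i$.

**Assumption 2** (Positive Externalities). $J_{ij}(\mathbf a)\ge 0$ for all $i\ne j$.

**Assumption 3** (Irreducibility). For every nonempty proper subset $S$ of $N$, there are $i\in S$ and $j\notin S$ with $J_{ij}(\mathbf a)>0$.

The *benefits matrix* $\mathbf B(\mathbf a)$ has zero diagonal and off-diagonal entries $B_{ij}=J_{ij}/(-J_{ii})$. These have the same signs as the corresponding $J_{ij}$, so Assumption 3 says precisely that $\mathbf B(\mathbf a)$ is irreducible. Row $i$ of $\mathbf J$ is row $i$ of $\mathbf B-\mathbf I$ multiplied by $-J_{ii}>0$. Hence
$$
\mathbf B(\mathbf a)\mathbf a=\mathbf a\quad\Longleftrightarrow\quad \mathbf J(\mathbf a)\mathbf a=\mathbf 0. \tag{1}
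$$

## 2. Balanced Trade: Lindahl Outcomes

Suppose that, for $i\neq j$, agent $i$ pays $j$ a price $P_{ij}\in\mathbb R$ for each unit that $j$ contributes. At a profile $\mathbf x$, the *net expenditure* of $i$ is
$$
e_i(\mathbf x)=\sum_{j\ne i}\bigl(P_{ij}x_j-P_{ji}x_i\bigr).
$$
We say that $i$ can *afford* $\mathbf x\in\mathbb R^n_+$ if $e_i(\mathbf x)\le 0$.

**Definition 1.** A profile $\mathbf a\in\mathbb R^n_+$ is a *Lindahl outcome* if, at some prices $\mathbf P$, every agent $i$ can afford $\mathbf a$, and $u_i(\mathbf x)\le u_i(\mathbf a)$ for every $\mathbf x$ that $i$ can afford.

**Theorem 1** (Elliott and Golub). *For $\mathbf a\in\mathbb R^n_+\setminus\{\mathbf 0\}$, these two statements are equivalent:*

*(i) $\mathbf B(\mathbf a)\mathbf a=\mathbf a$;*

*(ii) $\mathbf a$ is a Lindahl outcome.*

The prices we construct from (i) are nonnegative, and our derivation of (i) from (ii) allows arbitrary real prices. The theorem therefore holds whether or not Definition 1 admits negative prices.

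### 2.1 A Proof of Theorem 1

The idea for the harder direction is to set prices before knowing their signs. Any linear dependence among the agents' gradients gives prices at which all budgets balance. The agents with positive coefficients must then be everyone, since otherwise they would run a deficit with the rest.

Fix $\mathbf a\in\mathbb R^n_+\setminus\{\mathbf 0\}$ and write $\mathbf J=\mathbf J(\mathbf a)$. By (1), statement (i) is the equation $\mathbf J\mathbf a=\mathbf 0$.

**(i) implies (ii).** Suppose $\mathbf J\mathbf a=\mathbf 0$.

*Step 1: Everyone contributes.* If the proper subset $\{i:a_i=0\}$ were nonempty, Irreducibility would give $i$ and $j$ with $a_i=0<a_j$ and $J_{ij}>0$. Since $a_i=0$, no term of $(\mathbf J\mathbf a)_i$ is negative, so $(\mathbf J\mathbf a)_i\ge J_{ij}a_j>0$, a contradiction.

*Step 2: Budgets balance.* The matrix $\mathbf J$ is singular, so $\boldsymbol\theta\mathbf J=\mathbf 0$ for some real row vector $\boldsymbol\theta\ne\mathbf 0$. Negating $\boldsymbol\theta$ if necessary, we may assume that $S=\{i:\theta_i>0\}$ is nonempty. Set $P_{ij}=\theta_iJ_{ij}$ for $i\neq j$. Coordinate $i$ of $\boldsymbol\theta\mathbf J=\mathbf 0$ reads $\sum_{j\ne i}P_{ji}=-\theta_iJ_{ii}$, and so
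$$
e_i(\mathbf x)=\theta_i\,(\mathbf J\mathbf x)_i\qquad\text{for all } i \text{ and } \mathbf x. \tag{2}
$$
In particular, $e_i(\mathbf a)=0$ for all $i$.

*Step 3: All weights are positive.* Add the budgets of the members of $S$. Payments within $S$ cancel, leaving
$$
0=\sum_{i\in S}e_i(\mathbf a)=\sum_{i\in S}\sum_{j\notin S}\bigl(\theta_iJ_{ij}a_j-\theta_jJ_{ji}a_i\bigr).
$$
Here $\theta_i>0\ge\theta_j$, so each summand on the right is at least $\theta_iJ_{ij}a_j\ge0$. If $S\ne N$, then Irreducibility and Step 1 make one of them strictly positive, which is impossible. Thus $S=N$.

*Step 4: Everyone optimizes.* If $i$ can afford $\mathbf x$, then (2) and $\theta_i>0$ give $(\mathbf J\mathbf x)_i\le 0$. By concavity,
$$
u_i(\mathbf x)\le u_i(\mathbf a)+(\mathbf J\mathbf x)_i-(\mathbf J\mathbf a)_i\le u_i(\mathbf a).
$$
So $\mathbf a$ is a Lindahl outcome.

**(ii) implies (i).** At prices supporting $\mathbf a$, each agent $i$ can afford $t\mathbf a$ for every $t>0$, because $e_i(t\mathbf a)=t\,e_i(\mathbf a)\le0$. Hence $t\mapsto u_i(t\mathbf a)$ is maximized over $(0,\infty)$ at $t=1$. Its derivative there, which is $(\mathbf J\mathbf a)_i$, must vanish. $\blacksquare$

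### 2.2 What the Proof Uses

The argument takes three facts for granted:

- A singular square matrix has linearly dependent rows.
- A differentiable concave function lies below its tangent planes.
- A differentiable function of one variable has derivative zero at an interior maximum.

The table compares it with the proof outlined in Elliott and Golub (2021, Section 3.2).

| Direction | Task | Elliott and Golub | This note |
|---|---|---|---|
| (i) ⇒ (ii) | Actions and weights are positive | Perron–Frobenius theorem | Steps 1 and 3 |
| (i) ⇒ (ii) | Budgets balance and agents optimize | Normalization, a budget calculation, and a comparison of price ratios with marginal rates of substitution | Identity (2) and concavity |
| (ii) ⇒ (i) | A nonzero Lindahl outcome is interior | Separate claim, with proof omitted from the outline | Not needed |
| (ii) ⇒ (i) | Prices are proportional to marginal utilities | First-order conditions under a constraint | Not needed |
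| (ii) ⇒ (i) | Budget constraints bind | Optimality and irreducibility | Not needed |

The last three tasks disappear because the ray through $\mathbf a$ lies in every budget set, even if $\mathbf a$ is on the boundary of $\mathbb R^n_+$ or some budget is slack. Indeed, the passage from (ii) to $\mathbf J\mathbf a=\mathbf 0$ uses neither concavity nor any of Assumptions 1–3.

### 2.3 A Special Case: Stationary Distributions

Any proof must do the work of Step 3 somewhere, because Theorem 1 implies that every irreducible finite Markov chain has a positive stationary distribution.

To see this, let $\mathbf M$ be an irreducible row-stochastic matrix with $n\ge2$, and take the linear utilities $u_i(\mathbf x)=(\mathbf M\mathbf x)_i-x_i$. Then $\mathbf J=\mathbf M-\mathbf I$ satisfies Assumptions 1–3, and $\mathbf J\mathbf 1=\mathbf 0$. Let $\mathbf P$ be any prices supporting $\mathbf 1$.

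If $\mathbf v\in\mathbb R^n$ and $e_i(\mathbf v)\le0$, then $i$ can afford $\mathbf 1+\varepsilon\mathbf v$ for small $\varepsilon>0$, so $(\mathbf J\mathbf v)_i\le0$. Applying this to $\pm\mathbf v$, the nonzero linear form $\mathbf v\mapsto(\mathbf J\mathbf v)_i$ vanishes on the kernel of $e_i$. It is therefore a multiple of $e_i$, and the same inequality makes the multiple positive. Thus $e_i(\mathbf v)=\theta_i(\mathbf J\mathbf v)_i$ for some $\theta_i>0$. Net expenditures sum to zero identically, so $\boldsymbol\theta\mathbf M=\boldsymbol\theta$, and normalizing $\boldsymbol\theta$ gives the stationary distribution.

## 3. Concluding Discussion

The closest earlier work is that of Elliott and Golub (2019, 2021). The theorem, the reformulation (1), the price formula $P_{ij}=\theta_iJ_{ij}$, and the budget calculation underlying Step 2 are theirs. So is the reading of $\mathbf J\mathbf a=\mathbf 0$ as marginal indifference to rescaling all contributions. Bodwin (2017) restates the theorem in this form and uses it, without reproving it, to study the core.

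Optimality along a ray is also an established idea. A profile that no agent wishes to rescale is a multiplicative Kantian equilibrium in the sense of Roemer (2010); see Sloev and Lianos (2026) for a recent treatment that includes its first-order condition. Roemer and Silvestre (2021) connect this notion with Lindahl's in a different model of public goods. In that language, our proof of the converse observes that a Lindahl outcome is Kantian.

The linear algebra has classical antecedents. Step 1 is the usual argument that a nonnegative eigenvector of an irreducible nonnegative matrix is positive. The cancellation in Step 3 is the balance of flow across a cut, familiar for stationary Markov chains (Kelly, 1979, Chapter 1), and applied here to a vector of unknown signs. A closely related standard argument takes absolute values of a left eigenvector (Saloff-Coste, 1997, Section 1.2). Biswas (2022) and Schinazi (2025) present other elementary routes to stationary distributions.

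The contribution of this note is to apply these ideas directly to the agents' budgets. Scaling a budget removes the need to identify supporting prices or to prove interiority in the converse. Adding budgets turns the balance condition, which has to be checked in any case, into the proof that the weights are positive.
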